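# One undistorted plane: a short proof that the cofactor conditions eliminate the transition layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of Chen, Srivastava, Dabade and James (2013) is that a laminate of Type I or Type II twins satisfying the cofactor conditions can meet austenite with no elastic transition layer, at every volume fraction. We give one short proof for both types. The stretch tensor $U$ preserves lengths on a plane spanned by two evident vectors, so it agrees there with a rotation. The resulting identity gives the Type II theorem, and its transpose gives the Type I theorem. Only elementary linear algebra is used.

## 1. The theorem

A *rotation* is an element of $\mathrm{SO}(3)$, and $(a\otimes n)x=(n\cdot x)a$. For $x\neq0$, let $Q_x=-I+2\,x\otimes x/|x|^2$ be the half-turn about $x$.

Let $U$ be a symmetric positive definite $3\times3$ matrix with eigenvalues $\lambda_1\le\lambda_2\le\lambda_3$. Let $e$ be a unit vector and put $\hat U=Q_eUQ_e$. The matrices $U,\hat U$ describe two variants of martensite, and $I$ describes austenite. Throughout we fix a *twin*, that is, a solution of
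$$
\hat R\hat U=U+a\otimes n,\qquad \hat R\in \mathrm{SO}(3),\quad a\ne0,\quad n\neq0. \tag{1}
$$

Following [4], the twin is a *Type I* or *Type II domain* if $\pm e$ are the only unit vectors $x$ with $\hat U=Q_xUQ_x$ and, respectively,
$$
\begin{aligned}
\text{Type I:}&\qquad a=2\Big(\frac{U^{-1}e}{|U^{-1}e|^2}-Ue\Big),&& n=e,\\
\text{Type II:}&\qquad a=Ue,&& n=2\Big(e-\frac{U^2e}{|Ue|^2}\Big).
\end{aligned}\tag{2}
$$
If there is a second such axis, the domain is called *compound*.

A laminate of the two variants with volume fraction $f$ has mean gradient
$$F_f=U+f\,a\otimes n .$$
The crystallographic theory of martensite asks for a rotation $R$ and vectors $b,m$ with
$$
RF_f=I+b\otimes m. \tag{3}
$$
This equation is solvable for all $f\in[0,1]$ exactly when the *cofactor conditions* hold (see Section 5):
$$\lambda_2=1,\tag{CC1}$$
$$a\cdot U\operatorname{cof}(U^2-I)\,n=0,\tag{CC2}$$
$$\operatorname{tr}U^2-\det U^2-\tfrac14|a|^2|n|^2-2\ge0.\tag{CC3}$$

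Equation (3) makes the laminate compatible with austenite only on average, so in general an elastic transition layer is needed. The layer can be removed if the *same* rotation works for every $f$. The main result of [4] is that this happens for Type I and Type II domains.

**Theorem 1.** *Suppose that a Type I or Type II domain satisfies* (CC1) *and* (CC2). *Then there are a rotation $R$ and a vector $c$ such that, for every real $f$,*
$$RF_f=I+Ra\otimes(c+fn)\qquad\text{(Type I)},\tag{4}$$
$$RF_f=I+R(c+fa)\otimes n\qquad\text{(Type II)}.\tag{5}$$

Section 4 restates this in the notation of [4, Theorems 7 and 8] and checks every assertion of those two theorems.

## 2. Previous work and what is new

The cofactor conditions arise in Ball and James's analysis of (3) in [1], and were put forward as a design criterion by James and Zhang [7]. Theorem 1 is due to Chen, Srivastava, Dabade and James [4], who also remarked that (CC3) is not needed for it.

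Theirs is the only proof I know of. The theorem is quoted from [4] by Della Porta [5, Theorems 2.2 and 2.3] and by Tahseen and Dabade [8, Theorems 2.4 and 2.5], [9]. In related work:

- Tahseen and Dabade [8] determine when the layer can be removed for compound domains.
- Gu and Feng [6] simplify the conditions in an eigenbasis of $U$ and verify the redundancy of (CC3) by calculation.
- Cayron [3] formulates compatibility and supercompatibility in terms of lattice metrics and the cone of unstretched vectors.

The proof in [4] first reduces (CC2) to $|U^{-1}e|=1$ for Type I, or to $|Ue|=1$ for Type II. It then proceeds as follows, once for each type.

1. Take the explicit formulas of [1, Proposition 4] for the two solutions of (3) at $f=0$.
2. Match these with the two solutions at $f=1$ by conjugating with $Q_e$.
3. Select a branch by a sign calculation in an eigenbasis.
4. Show that the selected rotation at $f=1$ fixes the middle eigenvector of $U$.
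5. Deduce that certain vectors are parallel, substitute back, and compare with the explicit solutions to conclude that the two rotations are equal.

**What is new is the proof.** We keep the initial reduction, which is reproved in full as Step 1 below. Both five-stage arguments are replaced by a single observation: $U$ preserves lengths on $a^\perp$ for Type I and on $n^\perp$ for Type II. Only one rotation is constructed, so there are no solution formulas, no branches to select and no rotations to compare. The duality between the two types, noted in [4], becomes transposition of one identity.

The link between undistorted planes and interfaces is classical [2, 10]. No result from the literature is assumed below.

## 3. Proof of Theorem 1

We use one elementary fact.

> $(*)$ If a matrix $F$ preserves lengths on a plane $p^\perp$, then a unique rotation $S$ agrees with $F$ on that plane, and $F=S+c\otimes p$ for some vector $c$.

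Indeed, $F$ maps an orthonormal basis $x,y$ of the plane to an orthonormal pair. The rotation $S$ is the map sending $x,\,y,\,x\times y$ to $Fx,\,Fy,\,Fx\times Fy$, and $c=(F-S)p/|p|^2$.

**Step 1: an unstretched vector.** The axis $e$ is not orthogonal to any eigenvector $w$ of $U$. Otherwise $Q_{e\times w}=Q_eQ_w$ and $Q_wUQ_w=U$, so $e\times w$ would be a second axis. In particular $U$ has simple eigenvalues, since an eigenspace of dimension at least two contains a nonzero vector orthogonal to $e$.

By (CC1), then, $\lambda_1<1<\lambda_3$, and there is a unit vector $v$ with $Uv=v$ and $e\cdot v\ne0$. Since $\operatorname{cof}(U^2-I)=(\lambda_1^2-1)(\lambda_3^2-1)\,v\otimes v$, condition (CC2) and formulas (2) give
$$
0=(a\cdot v)(n\cdot v)=
\begin{cases}
2(e\cdot v)^2\,\big(|U^{-1}e|^{-2}-1\big)&\text{(Type I)},\\[2pt]
2(e\cdot v)^2\,\big(1-|Ue|^{-2}\big)&\text{(Type II)}.
\end{cases}
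$$
Put $(u,p)=(U^{-1}e,\,a)$ for Type I and $(u,p)=(e,\,n)$ for Type II. In both cases
$$
|Uu|=|u|=1,\qquad p=2(I-U^2)u\neq0. \tag{6}
$$

**Step 2: an undistorted plane.** The symmetric matrix $M=I-U^2$ satisfies
$$Mv=0,\qquad u\cdot Mu=0,\qquad 2Mu=p\ne0 .$$
Hence $u$ and $v$ are linearly independent, both are orthogonal to $p$, and $x\cdot Mx=0$ for every $x$ in their span. That is, $U$ preserves lengths on $p^\perp$.

**Step 3: transposition.** By $(*)$ and the symmetry of $U$, there are a rotation $S$ and a vector $c$ with
$$
U=S+c\otimes p=S^T+p\otimes c. \tag{7}
$$
For Type II we have $p=n$, so $F_f=S+(c+fa)\otimes n$. This is (5) with $R=S^T$.

For Type I we have $p=a$, so $F_f=S^T+a\otimes(c+fn)$. This is (4) with $R=S$. ∎

## 4. The theorem in its original form

The statements in [4] refer by label to the two solutions of (3) at $f=0$ and at $f=1$. To match that notation we need only know that there are no other solutions. This is the familiar count of [1, Proposition 4], and it also follows from $(*)$.

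**Lemma 2.** *Let $F^TF$ have eigenvalues $\mu_1\le\mu_2\le\mu_3$. The equation $RF=I+b\otimes m$, $R\in\mathrm{SO}(3)$, is solvable if and only if $\mu_2=1$. If $\mu_1<\mu_2=1<\mu_3$, it has exactly two solutions $(R,\,b\otimes m)$.*

*Proof.* We may take $m\ne0$. The equation says that $F$ agrees with $R^T$ on $m^\perp$. By $(*)$, each plane on which $q(x)=|Fx|^2-|x|^2$ vanishes gives exactly one solution, and all solutions arise in this way. In an orthonormal eigenbasis of $F^TF$ we have $q=\sum_i(\mu_i-1)x_i^2$.

If $\mu_2\ne1$, then $q$ is definite on a coordinate plane. Any two planes through the origin share a line, so $q$ vanishes on no plane.

If $\mu_2=1$, the zero set of $q$ is given by $\sqrt{1-\mu_1}\,x_1=\pm\sqrt{\mu_3-1}\,x_3$, and so contains a plane. If also $\mu_1<1<\mu_3$, it consists of exactly two planes. These give distinct solutions, because each is the kernel of the corresponding nonzero matrix $b\otimes m$. ∎

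Assume the hypotheses of Theorem 1. The matrices $F_0^TF_0=U^2$ and $F_1^TF_1=\hat U^2$ both have eigenvalues $\lambda_1^2<1<\lambda_3^2$. So for $f=0$ and $f=1$, equation (3) has exactly two solutions. As in [4], denote them by $(R_f^\kappa,\,b_f^\kappa\otimes m_f^\kappa)$, $\kappa=\pm1$.

**Corollary 3** ([4, Theorems 7 and 8]). *There are signs $\sigma,\sigma_*$ and nonzero numbers $\xi,\gamma$ such that $R_0^\sigma=R_1^{\sigma_*}=:R$ and the following hold. Here $b_0,m_0$ stand for $b_0^\sigma,m_0^\sigma$, and $b_1,m_1$ stand for $b_1^{\sigma_*},m_1^{\sigma_*}$.*

*(I) For a Type I domain, $b_1=\xi b_0$ and $\xi m_1-m_0=\gamma n$, and* (3) *has the family of solutions*
$$RF_f=I+b_0\otimes\big(f\xi m_1+(1-f)m_0\big),\qquad 0\le f\le1 .$$
*Thus $m_0,m_1,n$ are coplanar, and $I$, $RU$, $R\hat R\hat U$ form a compatible triple junction:*
$$RU-I=b_0\otimes m_0,\qquad R\hat R\hat U-I=b_0\otimes\xi m_1,\qquad R\hat R\hat U-RU=Ra\otimes n .$$

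*(II) For a Type II domain, $m_1=\xi m_0$ and $n=\gamma m_0$, and* (3) *has the family of solutions*
$$RF_f=I+\big(f\xi b_1+(1-f)b_0\big)\otimes m_0,\qquad 0\le f\le 1 .$$
*Thus the austenite/martensite interface normal is independent of $f$ and parallel to the domain wall normal.*

*Proof.* Let $\sigma,\sigma_*$ be the labels of the solutions that Theorem 1 gives at $f=0,1$. Both have rotation $R$. Both dyads $b_i\otimes m_i$ are nonzero, since neither $F_0$ nor $F_1$ is a rotation.

For Type I, $b_0\otimes m_0=Ra\otimes c$ and $b_1\otimes m_1=Ra\otimes(c+n)$. So $Ra=\gamma b_0$ and $b_1=\xi b_0$ with $\gamma,\xi\ne0$, and then $m_0=\gamma c$ and $\xi m_1=\gamma(c+n)$.

For Type II, $b_0\otimes m_0=Rc\otimes n$ and $b_1\otimes m_1=R(c+a)\otimes n$. So $n=\gamma m_0$ and $m_1=\xi m_0$ with $\gamma,\xi\neq0$, and then $b_0=\gamma Rc$ and $\xi b_1=\gamma R(c+a)$.

The displayed formulas are now (4), (5) and (1). ∎

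**The stress-free deformations.** These can be written down directly. Let $h:\mathbb R\to\mathbb R$ be any continuous piecewise affine function with slopes in $\{0,1\}$. Define
$$
\begin{aligned}
\text{Type I:}&\qquad y(x)=x+\max\{0,\;c\cdot x+h(n\cdot x)\}\,Ra,\\
\text{Type II:}&\qquad y(x)=x+R\big(t\,c+h(t)\,a\big),\quad t=\max\{0,\,n\cdot x\}.
\end{aligned}
$$
These maps are continuous and piecewise affine. By (4) and (5), their gradients take only the values $I$, $RU$ and $R\hat R\hat U$, so they have zero elastic energy. The function $h$ prescribes an arbitrary sequence of twin bands. The phase boundary is the zigzag surface $c\cdot x+h(n\cdot x)=0$ for Type I and the plane $n\cdot x=0$ for Type II.

## 5. Two complements

Nothing in this section is used above.

### The meaning of the cofactor conditions

For completeness we prove the characterization quoted in Section 1. The strategy, a quadratic in $f$ with equal values at $0$ and $1$, is that of [1, Section 5] and [4]. Working with minors shortens the calculation.

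**Theorem 4** ([4, Theorem 2]). *For any twin* (1), *equation* (3) *is solvable for every $f\in[0,1]$ if and only if* (CC1)–(CC3) *hold. In that case it has exactly two solutions for each $f\ne\frac12$.*

*Proof.* With $|F|^2=\operatorname{tr}F^TF$, put
$$
\begin{aligned}
P(f)&=\det(F_f^TF_f-I)=(\det F_f)^2-|\operatorname{cof}F_f|^2+|F_f|^2-1,\\
H(f)&=|F_f|^2-(\det F_f)^2-2 .
\end{aligned}
$$
The equation $P(f)=0$ says that the eigenvalues of $F_f^TF_f$ are $1,\mu,\mu'$ for some $\mu,\mu'$. In that case $H(f)=(1-\mu)(\mu'-1)$. By Lemma 2, equation (3) is therefore solvable if and only if $P(f)=0$ and $H(f)\ge0$. It has exactly two solutions if $P(f)=0$ and $H(f)>0$.

Every minor of $F_f$ is affine in $f$, because $a\otimes n$ has rank one. By (1), $F_0$ and $F_1$ have the same determinant and the same singular values. Hence $\det F_f$ is constant, and $P,H$ are polynomials of degree at most two, each with equal values at $0$ and $1$.

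Such a polynomial $g$ has the form $g(0)+kf(1-f)$. Here $k$ is both $g'(0)$ and minus the coefficient of $f^2$. Use the first description for $P$, recalling that the derivative of $\det$ is $\operatorname{cof}$, and the second for $H$:
$$
\begin{aligned}
P(f)&=\det(U^2-I)+2f(1-f)\;a\cdot U\operatorname{cof}(U^2-I)\,n,\\
H(f)&=\operatorname{tr}U^2-\det U^2-2-f(1-f)\,|a|^2|n|^2 .
\end{aligned}
$$
Solvability at $f=0$ gives (CC1), and solvability at $f=\frac12$ then gives (CC2) and (CC3). Conversely, these conditions give $P\equiv0$ and $H(f)\ge H(\frac12)\ge0$, with the first inequality strict for $f\neq\frac12$. ∎

Theorems 1 and 4 together recover the known fact that (CC1) and (CC2) imply (CC3) for Type I and Type II domains.

### The undistorted plane is also necessary

The property found in Step 2 is the exact criterion for every twin. This includes compound domains, for which explicit conditions were obtained in [8].

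**Proposition 5.** *For any twin* (1), *a single rotation solves* (3) *at both $f=0$ and $f=1$ if and only if $U$ preserves lengths on $a^\perp$ or on $n^\perp$. In these two cases* (4) *or* (5), *respectively, holds for all $f$ with suitable $R$ and $c$.*

*Proof.* Sufficiency and the last assertion are Step 3, which uses nothing about the type of the twin.

Conversely, suppose $RF_i=I+b_i\otimes m_i$ for $i=0,1$. Then $b_0\otimes m_0+Ra\otimes n=b_1\otimes m_1$ has rank at most one. So either $b_0$ is a multiple of $Ra$, or $m_0$ is a multiple of $n$.

In the first case $U=R^T+a\otimes c$ for some $c$. Transposing shows that $U$ agrees with $R$ on $a^\perp$. In the second case $U$ agrees with $R^T$ on $n^\perp$. ∎
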